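\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\convd}{\overset{d}{\longrightarrow}}
\newcommand{\convp}{\overset{p}{\longrightarrow}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}

\title{Gibbs partitions of lattice bridges with arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gibbs partitions; Random walk bridges; Condensation; Sampling without replacement}

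\begin{document}

\begin{abstract}
We determine the asymptotic shape of the Gibbs partition formed by the arches of a random walk bridge in dimension at least two. We assume no moments, no symmetry and no regular variation. A single giant arch always emerges. For every recurrent walk, the number of arches obeys a local Gamma limit law and the remaining arches converge to a universal Cox process, along a set of lengths of density one. An example shows that exceptional lengths cannot be avoided. The results rest on a combinatorial theorem that holds for all lengths: if vectors with sum zero are not almost collinear, then the number of vanishing partial sums in a random ordering is asymptotically negative binomial, with an explicit parameter.
\end{abstract}

\maketitle

\section{Introduction and main results}

A closed lattice path splits into arches, the pieces between consecutive visits to its starting point. The lengths of the arches form a Gibbs partition~\cite{Pitman}, or a composition scheme in the language of~\cite{FS}. For regularly varying weights, such partitions have a detailed phase diagram~\cite{Stufler,BKW,BS}. Bosio, Kuba and Stufler~\cite{BKS} added the regime of index $-1$, which is the one produced by planar walks. They found a Gamma limit for the number of components, a unique giant component, and a Cox process limit for the others. They checked their hypotheses for several families of paths by singularity analysis, and proposed to treat further step sets in the same way.

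We show that these three phenomena occur for \emph{every} recurrent planar walk. For the unconditioned walk, universality of this kind is classical. The exponential limit law for the number of returns~\cite{ET} holds for all recurrent planar walks, by the theorem of Darling and Kac~\cite{DaKa}. Bridges require local information on return times, and the local asymptotics we know of assume finite variance~\cite{JP}, attraction to a stable law~\cite{DoKo}, or regular variation~\cite{AB,BKS}.

Without such assumptions, returning to the origin may be a large deviation that suppresses entire families of steps. As a result, the obvious extension of the known results fails in two ways. The Green function of the walk may be the wrong normalisation, and at certain lengths no normalisation works at all. We identify the correct normalisation and prove that these lengths have density zero. We also give a limit theorem without exceptional lengths, in which the normalisation is computed from the steps that the path actually uses.

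\subsection{The arch partition of a bridge}

Let $p$ be a probability distribution on $\Z^d$, and consider the random walk with step law $p$ started at the origin. Let $u_n$ be the probability that it is at the origin at time $n$, and let $w_n$ be the probability that it returns there for the first time at time $n$. We set $h=\gcd\{n\ge1: u_n>0\}$. Lengths of bridges are always large multiples of $h$.

We write $\P_n$ for the law of the \emph{bridge}, that is, the first $n$ steps conditioned to have sum zero. Let $N_n$ be its number of arches and $\bm K=(K_1,\dots,K_{N_n})$ their lengths. Thus
\[
\P_n\big(\bm K=(k_1,\dots,k_j)\big)=\frac{w_{k_1}\cdots w_{k_j}}{u_n},\qquad k_1+\dots+k_j=n .
\]
Given positive weights $(v_j)_{j\ge1}$, we let $\P_n^v$ be the law whose density with respect to $\P_n$ is proportional to $v_{N_n}$. Under $\P^v_n$, the sequence $\bm K$ is the Gibbs partition with weight sequences $(v_j)$ and $(w_k)$. Its ranked components are denoted by $K_{(1)}\ge K_{(2)}\ge\dots$.

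\medskip
\noindent\textbf{Standing assumptions.}
\begin{enumerate}
\item \emph{Steps:} the support of $p$ is not contained in an affine line, and
\begin{equation}\label{eq:rho}
\limsup_{n\to\infty} u_n^{1/n}=1 .
\end{equation}
\item \emph{Count weights:} $v_j=L(j)j^{\alpha-1}$, where $\alpha>-1$ and $L$ varies slowly.
\end{enumerate}

Condition~\eqref{eq:rho} is a normalisation. It holds for all recurrent walks. For any irreducible walk it can be achieved by an exponential tilting~\cite{Stone}, which does not alter the bridges. The plain bridge corresponds to $\alpha=1$, and the $r$-coloured bridges of~\cite{BKS} to $\alpha=r$.

The normalisation we need is given by
\begin{equation}\label{eq:g}
g_n=\frac12\sum_{l=0}^n\frac{u_lu_{n-l}}{u_n}=\frac{\E_n[N_n]+1}{2},
\qquad
g_n(k)=\sum_{l=0}^k\frac{u_lu_{n-l}}{u_n}.
\end{equation}
Throughout, $Z$ has the $\mathrm{Gamma}(\alpha+1,1)$ distribution.

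\subsection{Main results}

We begin with the number of arches.

\begin{theorem}\label{te:1}
There is a set $\cN\subset h\N$ of relative density one, depending only on $p$, such that along $\cN$
\begin{equation}\label{eq:main}
\sup_{j\ge1}\left|\frac{g_n^2}{j}\,\P_n(N_n=j)-\Big(1-\frac1{g_n}\Big)^{j-1}\right|\longrightarrow0 .
\end{equation}
If the walk is recurrent, then $g_n\to\infty$, and along $\cN$
\[
\P_n^v(N_n=j)\sim\frac{x^\alpha e^{-x}}{g_n\,\Gamma(\alpha+1)},
\]
uniformly for $x=j/g_n$ in compact subsets of $]0,\infty[$. In this case $N_n/g_n\convd Z$ under $\P_n^v$ along $\cN$, with convergence of all positive moments.
\end{theorem}

Formula~\eqref{eq:main} is sharp down to $j=1$, where it gives $w_n\sim u_n/g_n^2$.

Next we describe the lengths of the arches. Let $\tau$ be the operator that deletes the first maximal entry of a finite sequence. Let $\tilde X_1,\tilde X_2,\dots$ be independent of each other and of $N_n$, with $\P(\tilde X_i=k)$ proportional to $w_ku_{n-k}$ for $1\le k\le n/2$.

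\begin{theorem}\label{te:2}
Under $\P_n^v$ we have $K_{(1)}/n\convp1$, without exceptional lengths. Along $\cN$, the total variation distance between $\tau(\bm K)$ and $(\tilde X_1,\dots,\tilde X_{N_n-1})$ tends to zero.
\end{theorem}

The point process limit in~\cite{BKS} needs a further regularity assumption. No assumption is needed if lengths are measured on the scale $g_n(\cdot)$.

\begin{theorem}\label{te:3}
Suppose that the walk is recurrent. Under $\P_n^v$ and along $\cN$, the point process
\[
\sum_{i=2}^{N_n}\delta_{g_n(K_{(i)})/g_n}
\]
on $]0,\infty[$ converges in distribution to a Cox process directed by $Z\,t^{-2}\one_{t\le1}\,\mathrm dt$.
\end{theorem}

The set $\cN$ cannot be dispensed with, and $g_n$ cannot be replaced by the truncated Green function.

\begin{proposition}\label{pro:ex}
There is a symmetric recurrent walk on $\Z^2$ with $h=1$ and the following properties.
\begin{enumerate}
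\item There is no sequence $(c_n)$ such that $N_n/c_n$ converges under $\P_n$, along all integers, to a law on $]0,\infty[$.
\item The ratio $g_n/\sum_{k\le n}u_k$ is unbounded on every set of density one.
\end{enumerate}
\end{proposition}

Behind these results lies a theorem about paths with prescribed steps. We call a list $x_1,\dots,x_n\in\Z^d$ \emph{$\delta$-spread} if no affine line contains more than $(1-\delta)n$ of its entries. The \emph{resampled walk} has independent steps drawn uniformly from the list. Let $\bar u_k$ and $\bar w_k$ be its return and first return probabilities, and put
\begin{equation}\label{eq:G}
G=\sum_{k=0}^n\bar u_k .
\end{equation}
If the list has sum zero, then arranging it in uniformly random order yields a closed path. We again write $N_n$ and $\bm K$ for the number and the lengths of its arches.

\begin{theorem}\label{te:list}
Fix $\delta>0$. Uniformly over all $\delta$-spread lists of length $n$ with sum zero, in all dimensions, we have $K_{(1)}/n\convp1$ and
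\begin{align}
\sup_{j\ge1}\left|\frac{G^2}{j}\,\P(N_n=j)-\Big(1-\frac1G\Big)^{j-1}\right|&\longrightarrow0,\label{eq:list1}\\
\sup_{j\ge1}\sum_{\bm k\in[n]^{j-1}}\left|\frac{G^2}{j}\,\P\big(\tau(\bm K)=\bm k\big)-\bar w_{k_1}\cdots\bar w_{k_{j-1}}\right|&\longrightarrow0.\label{eq:list2}
\end{align}
Moreover, $\E[N_n^q]\le C\,G^q$ for all $q\ge1$, where $C$ depends only on $q$ and $\delta$.
\end{theorem}

If $G$ is computed from the steps of a bridge, it becomes a random variable. With this normalisation, no lengths have to be excluded.

\begin{corollary}\label{co:self}
For every recurrent walk, $G\convp\infty$ and $N_n/G\convd Z$ under $\P_n^v$.
\end{corollary}

Conditioning on the multiset of steps is a device that goes back to Sparre Andersen~\cite{SA}. Our proofs add two ideas. First, drawing with and without replacement can in general be told apart after about $\sqrt n$ draws~\cite{Freedman}, but we show that the first return times are close on every time scale $o(n)$. Second, deleting the first arch of a bridge biases the law of its steps and at the same time merely shifts $n$. Averaging over $n$ shows that the bias is usually negligible, and this forces $G$ to concentrate.

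\subsection*{Plan of the paper}
Section~\ref{sec:proofs} contains the proofs. Subsections~\ref{sec:fourier}--\ref{sec:list} establish Theorem~\ref{te:list}. Subsection~\ref{sec:rare} constructs the set $\cN$. Subsection~\ref{sec:final} deduces Theorems~\ref{te:1}--\ref{te:3} and Corollary~\ref{co:self}, and Subsection~\ref{sec:example} proves Proposition~\ref{pro:ex}. Section~\ref{sec:apps} gives applications to paths in the cube, first returns and multiple points, and ends with an outlook.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Unspecified limits are taken as $n\to\infty$. The symbols $\convd$ and $\convp$ denote convergence in distribution and in probability, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. For a tuple $\bm k$ we put $|\bm k|=\sum_i k_i$ and $\bar w_{\bm k}=\prod_i\bar w_{k_i}$. Convolution of sequences is denoted by $*$. Positive constants $C,c$ may change from line to line.

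\section{Proofs of the main results}\label{sec:proofs}

In Subsections~\ref{sec:fourier}--\ref{sec:list} we work with a $\delta$-spread list. Constants depend only on $\delta$, unless we indicate otherwise. Let $X_1,\dots,X_n$ be the list in uniformly random order and let $S_k=X_1+\dots+X_k$. Let $\F_a$ be generated by the first $a$ values of the underlying permutation. For the resampled walk we set
\[
G_k=\sum_{l=0}^k\bar u_l,\qquad r_k=1-\sum_{l=1}^k\bar w_l .
\]

\subsection{Fourier estimates}\label{sec:fourier}

Let $\vol$ be the Haar probability measure on $(\R/2\pi\Z)^d$. Integrals over $\theta$ refer to this measure. We write $z_i=e^{\mathrm i\langle\theta,x_i\rangle}$, $Z_i=e^{\mathrm i\langle\theta,X_i\rangle}$, and
\[
\phi=\frac1n\sum_i z_i,\qquad
\sigma^2=1-|\phi|^2=\frac1n\sum_i|z_i-\phi|^2=\frac1{2n^2}\sum_{i,j}|z_i-z_j|^2 .
\]
Note that $|\phi|\le e^{-\sigma^2/2}$ and $\sigma^2\le2\Re(1-\phi)$. Put $V(s)=\vol\{|1-\phi|\le s\}$. The first bound below is of the type used by Hal\'asz~\cite{Halasz}.

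\begin{lemma}\label{le:vol}
We have $\vol\{\sigma^2\le s\}\le Cs$ for all $s>0$. Moreover, $V(j^2s)\ge j^2V(s)/2$ for all integers $j\ge1$ with $j^2s\le c$.
\end{lemma}

\begin{proof}
Draw three entries $y_0,y_1,y_2$ with replacement, and put $a=y_1-y_0$ and $b=y_2-y_0$. These vectors are linearly independent with probability at least $\delta^2$. The quantity
\[
H(\theta)=|e^{\mathrm i\langle\theta,a\rangle}-1|^2+|e^{\mathrm i\langle\theta,b\rangle}-1|^2
\]
has mean $4\sigma^2$. Let $B$ be a closed subset of $\{\sigma^2\le2s\}$. By Markov's inequality and Fubini's theorem, there is a linearly independent pair $(a,b)$ such that $B'=B\cap\{H\le16s/\delta^2\}$ has at least half the volume of $B$.

The homomorphism $\theta\mapsto(\langle\theta,a\rangle,\langle\theta,b\rangle)$ is onto the two-dimensional torus, so it preserves Haar measure. It maps $B'$ into a square of side $C\sqrt s$ around the origin. This gives the first claim.

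Now take $B=\{|1-\phi|\le s\}$. The function $|1-\phi|^{1/2}$ is subadditive, by the identity $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$ and the Cauchy--Schwarz inequality. Hence the $j$-fold sumset of $B'$ lies in $\{|1-\phi|\le j^2s\}$. Its fibre over a point $jy$ contains a translate of the fibre of $B'$ over $y$. If $j^2s\le c$, then $y\mapsto jy$ is injective on the square. So the sumset has volume at least $j^2\vol(B')$.
\end{proof}

It follows that, for $t>0$,
\begin{equation}\label{eq:int}
\int e^{-t\sigma^2}\,\mathrm d\theta\le\frac Ct,\qquad \int\sigma e^{-t\sigma^2}\,\mathrm d\theta\le\frac C{t^{3/2}} .
\end{equation}
In particular,
\begin{equation}\label{eq:ubar}
\bar u_k\le C/k,\qquad G_l-G_k\le C\log(l/k)\qquad(1\le k\le l).
\end{equation}

Given $j$ disjoint pairs of positions $(a_i,b_i)$, put $\Pi_j=\prod_{i=1}^j|Z_{a_i}+Z_{b_i}|/2$. Exchanging the entries within some of the pairs preserves the law of the permutation. Averaging over all such exchanges turns $\prod_iZ_{a_i}$ into a number of modulus $\Pi_j$. We also put
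\[
M_b=\E[Z_n-\phi\mid\F_b]=\frac1{n-b}\sum_{i>b}(Z_i-\phi).
\]

\begin{lemma}\label{le:pairs}
For $q\ge2$ and $b\le7n/8$ we have $\|\Pi_j\|_q\le e^{-c_qj\sigma^2}$ and $\|M_b\|_q\le C_q\sigma/\sqrt n$.
\end{lemma}

\begin{proof}
For the first bound we use a bounded size bias coupling, as in~\cite{ArBa}. Let $D_i=|Z_{a_i}-Z_{b_i}|^2/4\in[0,1]$ and $D=\sum_iD_i$. Then $\Pi_j^q\le\Pi_j^2\le e^{-D}$ and $\E[D]\ge j\sigma^2/2$. Conditioning on the values of the permutation at $a_i$ and $b_i$ can be realised by applying two transpositions to a uniform permutation. This changes $D$ by at most $3$. Hence $\E[De^{-tD}]\ge e^{-3t}\,\E[D]\,\E[e^{-tD}]$ for $t\ge0$. Integrating the logarithmic derivative of $\E[e^{-tD}]$ over $[0,1]$ gives $\E[e^{-D}]\le e^{-cj\sigma^2}$.

By Hoeffding's theorem~\cite[Thm.~4]{Hoeffding}, the mean of a convex function of a sample sum is at least as large with replacement as without. We apply this to the real and imaginary parts, and then use Rosenthal's inequality~\cite{Rosenthal}. This gives
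\[
\E|(n-b)M_b|^q\le C_q\Big((n\sigma^2)^{q/2}+\sum_i|z_i-\phi|^q\Big)\le2C_q(n\sigma^2)^{q/2}.\qedhere
\]
\end{proof}

The next lemma does not require the list to have sum zero.

\begin{lemma}\label{le:anti}
Split $[n]$ into $s\in\{2,3\}$ sets of sizes $l_1,\dots,l_s\ge1$. The probability that the sums of the $X_i$ over these sets take prescribed values is at most $Cn/(l_1\cdots l_s)$.
\end{lemma}

\begin{proof}
Let the last set be the largest. For each $i<s$, pair $\lfloor l_i/2\rfloor$ positions of the $i$th set with positions of the last set, using no position twice. By Lemma~\ref{le:pairs} and the Cauchy--Schwarz inequality, the joint characteristic function of the first $s-1$ sums has modulus at most $\exp(-c\sum_{i<s}\lfloor l_i/2\rfloor\sigma^2(\theta_i))$. Fourier inversion and~\eqref{eq:int} give the claim.
\end{proof}

When $G$ stays bounded, we need to know that returns at macroscopic times are unlikely.

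\begin{lemma}\label{le:bounded}
Consider $\delta$-spread lists with sum zero such that $n\to\infty$ and $G=O(1)$. For each fixed $0<\epsilon\le1/4$,
\[
\sum_{\epsilon n\le k\le(1-\epsilon)n}\P(S_k=0)\to0
\qquad\text{and}\qquad
\sum_{\epsilon n\le k\le n/\epsilon}\bar u_k\to0 .
\]
\end{lemma}

\begin{proof}
We first show that $nV(A/n)\to0$ for each fixed $A\ge1$. Suppose not. Then, along a subsequence, Lemma~\ref{le:vol} yields $c_1>0$ with $V(s)\ge c_1s$ for all $A/n\le s\le c$. It also yields $\kappa\in\,]0,1[$ with $\vol\{\Re(1-\phi)\le\kappa s\}\le c_1s/2$. Consider the sets
\[
\{\kappa s<\Re(1-\phi)\le|1-\phi|\le s\},\qquad s=\kappa^i\in[A/n,c].
\]
They are disjoint, and each has volume at least $c_1s/2$. With $\rho=1-1/n$, the real part of $1/(1-\rho\phi)$ is nonnegative everywhere, and it is at least $\kappa/(8s)$ on the set with parameter $s$. Hence
\[
\sum_{k\ge0}\rho^k\bar u_k=\int\frac{\mathrm d\theta}{1-\rho\phi}\to\infty .
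\]
By~\eqref{eq:ubar} the left side is $G+O(1)$, a contradiction.

Now let constants depend on $\epsilon$, and put $\chi_k=\E[Z_1\cdots Z_k]$. For $\epsilon n\le k\le n/2+1$, pair $\lfloor\epsilon n\rfloor$ of the first $k$ positions with the positions immediately after $k$. Since $\chi_{k+1}-\phi\chi_k=\E[Z_1\cdots Z_k(Z_n-\phi)]$, Lemma~\ref{le:pairs} gives
\[
|\chi_k|\le Ce^{-cn\sigma^2},\qquad|\chi_{k+1}-\phi\chi_k|\le C\sigma n^{-1/2}e^{-cn\sigma^2}.
\]
Summing either bound over $k$, we obtain
\[
\Big|\sum_{\epsilon n\le k\le n/2}\chi_k\Big|\le C\min\big(n,|1-\phi|^{-1}\big)e^{-cn\sigma^2}.
\]
The same estimate holds for $\sum_{\epsilon n\le k\le n/\epsilon}\phi^k$. By~\eqref{eq:int}, the integral of the right side is at most $CnV(A/n)+C/A$. We let $n\to\infty$ and then $A\to\infty$. Times $k>n/2$ are handled by reversing the path.
\end{proof}

\begin{lemma}\label{le:escape}
For $k\ge1$ we have $G_k\le1/r_k\le G_k+C\log(2G_k)$. Consequently,
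\begin{equation}\label{eq:escape}
|1/r_k-G|\le C\log(2Gn/k)\qquad(1\le k\le n).
\end{equation}
In the setting of Lemma~\ref{le:bounded}, $1/r_{\lfloor\epsilon n\rfloor}-G\to0$ for each fixed $0<\epsilon\le1$.
\end{lemma}

\begin{proof}
The last exit decomposition $\sum_{l\le k}\bar u_lr_{k-l}=1$ gives $G_kr_k\le1$. With probability $(1-r_k)^i$, the first $i$ arches of the resampled walk all have length at most $k$. Hence $G_{jk}\ge\sum_{i<j}(1-r_k)^i$. By~\eqref{eq:ubar} this implies $r_k>0$, and
\[
1/r_k\le G_{jk}+(1-r_k)^j/r_k .
\]
The choice $j=\lceil r_k^{-2}\rceil$ gives $1/r_k\le G_k+C\log(2/r_k)$, which implies the upper bound. For the last claim, note that $r_k$ is then bounded away from zero. We keep $j$ fixed, apply Lemma~\ref{le:bounded}, and then let $j\to\infty$.
\end{proof}

\subsection{Drawing with and without replacement}\label{sec:resample}

Fix $1\le m\le n/16$, and put
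\[
u_l^{(a)}=\P(S_{a+l}=S_a\mid\F_a),\qquad
\Delta_a=\sum_{l=1}^m|u_l^{(a)}-\bar u_l|,\qquad
\Delta=\max_{a\le3n/4}\Delta_a .
\]

\begin{lemma}\label{le:key}
For all $q\ge1$ we have $\|\Delta\|_q\le C_q\sqrt{m/n}$.
\end{lemma}

\begin{proof}
We may assume $q\ge2$. By exchangeability, $u_l^{(a)}$ is the conditional probability that the last $l$ entries have sum zero. So it is a martingale in $a$, and $\Delta_a$ is a submartingale. By Doob's inequality it suffices to bound $\|\Delta_a\|_q$ for $a=\lfloor3n/4\rfloor$.

Let $\chi_j=\E[Z_{a+1}\cdots Z_{a+j}\mid\F_a]$. For $j<m$,
\[
\chi_{j+1}-\phi\chi_j=\E[Z_{a+1}\cdots Z_{a+j}\,M_{a+2j}\mid\F_a].
\]
We pair the positions $a+i$ and $a+j+i$ for $i\in[j]$. Exchanges within these pairs do not affect $M_{a+2j}$. Thus Lemma~\ref{le:pairs} gives
\[
\|\chi_{j+1}-\phi\chi_j\|_q\le\|\Pi_j\|_{2q}\,\|M_{a+2j}\|_{2q}\le C_q\,\sigma n^{-1/2}e^{-c_qj\sigma^2}.
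\]
By telescoping, $\|\chi_l-\phi^l\|_q\le C_q\,l\sigma n^{-1/2}e^{-c_ql\sigma^2}$ for $l\le m$. Integrating over $\theta$ and using~\eqref{eq:int}, we get $\|u_l^{(a)}-\bar u_l\|_q\le C_q(nl)^{-1/2}$. It remains to sum over $l$.
\end{proof}

A \emph{block} is a sequence of distinct positions. It \emph{forms an arch} if its entries have sum zero and no shorter nonempty initial segment has sum zero. It \emph{escapes} if no nonempty initial segment has sum zero.

Let $w_k^{(a)}$ be the conditional probability, given $\F_a$, that the block $(a+1,\dots,a+k)$ forms an arch. For $\bm k\in[m]^i$ and $l\le m$, consider $i+s$ disjoint blocks of lengths $k_1,\dots,k_i,l,\dots,l$. Let $P(\bm k;s,l)$ be the probability that the first $i$ form arches and the other $s$ escape. By exchangeability, it does not depend on the location of the blocks.

\begin{lemma}\label{le:first}
For every stopping time $T\le3n/4-m$,
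\begin{equation}\label{eq:first}
\E\sum_{k=1}^m|w_k^{(T)}-\bar w_k|\le C\sqrt{m/n}.
\end{equation}
If $l\le m$ and $(i+s)m\le n/2$, then
\begin{equation}\label{eq:blocks}
\sum_{\bm k\in[m]^i}\big|P(\bm k;s,l)-\bar w_{\bm k}\,r_l^s\big|\le C(i+s)\sqrt{m/n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_l$ be the event that $(T+1,\dots,T+l)$ forms an arch. For $k\in[m]$,
\[
u_k^{(T)}=\sum_{l=1}^k\E\big[\one_{A_l}u_{k-l}^{(T+l)}\mid\F_T\big],\qquad \bar u_k=(\bar w*\bar u)_k .
\]
The events $A_l$ are disjoint. Hence the sequence $(w^{(T)}-\bar w)*\bar u$ has $\ell^1$ norm at most $2\E[\Delta\mid\F_T]$ on $[m]$. The convolution inverse of $\bar u$ is $\one_{\{0\}}-\bar w$, which has $\ell^1$ norm at most $2$. So~\eqref{eq:first} follows from Lemma~\ref{le:key}.

For~\eqref{eq:blocks}, read the entries in $i+s$ consecutive rounds. A round ends as soon as its entries have sum zero, and otherwise after $m$ entries (in the first $i$ rounds) or $l$ entries (in the others). Its outcome is the length of the arch found, or $\infty$ if there is none. Each round starts at a stopping time. Applying~\eqref{eq:first} round by round, we may couple the outcomes with those of independent resampled walks, with failure probability at most $C(i+s)\sqrt{m/n}$. The outcome $(\bm k,\infty,\dots,\infty)$ has probability $P(\bm k;s,l)$ in one model and $\bar w_{\bm k}r_l^s$ in the other.
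\end{proof}

We will combine~\eqref{eq:blocks} with Lemma~\ref{le:anti} as follows. Suppose that some blocks occupy at most $\delta n/2$ positions. Given their contents, the other entries form a $\delta/2$-spread list in uniform order, so Lemma~\ref{le:anti} applies to them.

For example, let $4\le m\le cn$ and $m'=\lfloor m/4\rfloor$. If $K_1=l$ with $m<l\le n/2$, then the first $m'$ steps of this arch escape, and so do its last $m'$ steps read backwards. Given these two blocks, the other $l-2m'\ge l/2$ steps of the arch must have a prescribed sum. Summing over $l$, we obtain
\begin{equation}\label{eq:middle}
\P(m<K_1\le n/2)\le C\log(n/m)\big(r_{m'}^2+\sqrt{m/n}\big).
\end{equation}

\subsection{Paths with prescribed steps}\label{sec:list}

We will use that two measures $\mu,\nu$ on a countable set, with masses at most $1-r$, satisfy
\begin{equation}\label{eq:tensor}
\|\mu^{\otimes i}-\nu^{\otimes i}\|_{\ell^1}\le i(1-r)^{i-1}\|\mu-\nu\|_{\ell^1}\le\|\mu-\nu\|_{\ell^1}/r\qquad(i\ge1).
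\end{equation}

\begin{proof}[Proof of Theorem~\ref{te:list}]
\emph{Moments.} We use Garsia's argument~\cite{Garsia}. We may assume $n\ge16$ and $q\ge2$. Let $I\subset[0,n/2]$ be an interval of at most $m=\lfloor n/16\rfloor$ integers. Let $A$ count the zeros of $(S_k)$ in $I$, and let $A_a$ count those up to time $a$. Stopping at the first zero in $I$ from time $a$ on, we get
\[
\E[A-A_{a-1}\mid\F_a]\le\E[G+\Delta\mid\F_a].
\]
Furthermore,
\[
A^q=q\int_0^A(A-t)\,\mathrm d(t^{q-1})\le q\sum_a(A-A_{a-1})(A_a^{q-1}-A_{a-1}^{q-1}).
\]
Hence $\E[A^q]\le q\,\E[(G+\Delta)A^{q-1}]$. H\"older's inequality and Lemma~\ref{le:key} give $\|A\|_q\le C_qG$. A bounded number of such intervals cover $[0,n/2]$. Reversing the path for the second half, we obtain $\|N_n\|_q\le C_qG$.

For the remaining claims it suffices to consider sequences of lists along which $G\to\infty$ or $G=O(1)$. In both cases $Gr_n\to1$, by Lemma~\ref{le:escape}. So~\eqref{eq:list1} follows by summing~\eqref{eq:list2} and using~\eqref{eq:tensor}.

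\smallskip
\emph{The case $G\to\infty$.} For $j>G^{4/3}$, both $G^2\P(N_n=j)$ and $(1-r_n)^{j-1}$ tend to zero uniformly, the former by the moment bound. So let $j\le G^{4/3}$, and put
\[
m=\lfloor nG^{-20}\rfloor,\qquad m'=\lfloor m/4\rfloor .
\]
These numbers tend to infinity, since $G\le C\log n$. By~\eqref{eq:escape}, each of $r_{m'}$, $r_m$ and $r_n$ is asymptotic to $1/G$. The error in~\eqref{eq:blocks} is $O(G^{-8})$ whenever $i\le j$ and $s\le5$.

Call an arch \emph{long} if its length exceeds $m$. On the event $\{N_n=j\}$ there is at least one long arch, and permuting the arches preserves the uniform measure. We distinguish three possibilities.

\emph{Exactly one long arch.} Let $\bm k\in[m]^{j-1}$ and $n'=n-|\bm k|$. Then
\[
\P(\tau(\bm K)=\bm k)=j\,\P(\bm K=(\bm k,n')).
\]
Let $E_{\bm k}$ be the event that the first $j-1$ arches have lengths $\bm k$, the next $m$ steps escape, and the last $m$ steps read backwards escape. It has probability $P(\bm k;2,m)$, and it contains $\{\bm K=(\bm k,n')\}$.

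On the rest of $E_{\bm k}$ we have $K_j=l$ for some $m<l<n'-m$. Then three disjoint blocks of length $m'$ escape: one at each end of the $j$th arch, and one at the end of the path. Given these blocks and the first $j-1$ arches, the other $l-2m'$ steps of the $j$th arch have a prescribed sum. By Lemma~\ref{le:anti},
\[
0\le P(\bm k;2,m)-\P(\bm K=(\bm k,n'))\le P(\bm k;3,m')\sum_{m<l<n'-m}\frac{Cn}{l(n'-l)} .
\]
The last sum is $O(\log G)$. Thus~\eqref{eq:blocks} yields
\begin{equation}\label{eq:one}
\sum_{\bm k\in[m]^{j-1}}\Big|\frac1j\P(\tau(\bm K)=\bm k)-r_m^2\bar w_{\bm k}\Big|\le\frac{C\log G}{G^3}.
\end{equation}

\emph{Exactly two long arches.} We move them to the end of the path, and use an escaping block at each of their four ends. The probability of this case together with $N_n=j$ is at most
\begin{equation}\label{eq:two}
\binom j2\sum_{\bm k\in[m]^{j-2}}P(\bm k;4,m')\sum_{m<l<n'-m}\frac{Cn}{l(n'-l)}\le\frac{Cj^2\log G}{G^4}.
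\end{equation}

\emph{At least three long arches.} We move three of them to the front. We use escaping blocks at both ends of the first two and at the beginning of the third. Let $l_1,l_2$ be the lengths of the first two, and put $l_3=n-l_1-l_2>m$. By Lemma~\ref{le:anti} with $s=3$, the probability of this case together with $N_n=j$ is at most
\begin{equation}\label{eq:three}
\binom j3P(\varnothing;5,m')\sum_{\substack{l_1+l_2+l_3=n\\ l_1,l_2,l_3>m}}\frac{Cn}{l_1l_2l_3}\le\frac{Cj^3\log^2G}{G^5}.
\end{equation}

The bounds~\eqref{eq:two} and~\eqref{eq:three} are $o(j/G^2)$, uniformly for $j\le G^{4/3}$. By~\eqref{eq:tensor}, the sum of $\bar w_{\bm k}$ over $[n]^{j-1}\setminus[m]^{j-1}$ is at most $(r_m-r_n)/r_n=o(1)$. Together with~\eqref{eq:one}, this proves~\eqref{eq:list2}.

For fixed $A$, these bounds also show that the event of having $N_n\le AG$ and two or more long arches has probability $o(1)$. Since $N_n/G$ is tight and $Gm=o(n)$, we get $K_{(1)}/n\convp1$.

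\smallskip
\emph{The case $G=O(1)$.} Here $K_{(1)}/n\convp1$ follows from Lemma~\ref{le:bounded}. The sum in~\eqref{eq:list2} is at most $G^2/j+(1-r_n)^{j-1}$, so we may keep $j$ fixed. Let $m=\lfloor\epsilon n\rfloor$ with $\epsilon$ small. By Lemma~\ref{le:bounded}, with probability tending to one there is no zero in $[m,n-m]$. On this event exactly one arch is long, and $E_{\bm k}$ coincides with $\{\bm K=(\bm k,n')\}$. Moreover, $r_m$ and $r_n$ equal $1/G+o(1)$. By~\eqref{eq:blocks}, the sum in~\eqref{eq:list2} is at most $CG^2(j+1)\sqrt\epsilon+o(1)$. As $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Concentration for almost all lengths}\label{sec:rare}

We return to bridges. From now on, constants may depend on $p$. The quantities $G$, $r_k$ and $\bar w_k$ are computed from the steps of the bridge, so they are random.

By~\eqref{eq:rho} and supermultiplicativity, $u_n=e^{-o(n)}$. Hence events that are exponentially unlikely for the walk are exponentially unlikely for the bridge. Consider the frequencies of three non-collinear points in the support of $p$. We find $\delta>0$ such that
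\begin{equation}\label{eq:spread}
\P_n(\text{the steps are not $\delta$-spread})\le Ce^{-cn}.
\end{equation}
If the walk is recurrent, then for each $A$ there are finitely many closed paths with total probability larger than $A$. Considering the frequencies of their steps, we obtain
\begin{equation}\label{eq:rec}
\P_n(G\le A)\le C_Ae^{-c_An}.
\end{equation}

Given the multiset of steps, all orders are equally likely. So Theorem~\ref{te:list} applies conditionally. The law $jG^{-2}(1-1/G)^{j-1}$, $j\ge1$, gives mean $2G$ to $j+1$ and mean $3G^2$ to $\binom{j+2}2$. Using~\eqref{eq:list1} and the moment bound, we obtain along all lengths
\begin{equation}\label{eq:means}
g_n\sim\E_n[G],\qquad\E_n\binom{N_n+2}{2}\sim3\,\E_n[G^2].
\end{equation}

Put
\[
b_k(n)=\P_n(K_1=k)=\frac{w_ku_{n-k}}{u_n},\qquad D_n(t)=\E_n\sum_{1\le k\le t}|\bar w_k-b_k(n)| .
\]
The next lemma shows that $\bar w$ is nearly deterministic for most $n$.

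\begin{lemma}\label{le:avg}
For all large $M$ and all $0<\epsilon\le1$ we have
\[
\sum_{M\le n\le2M}D_n(\epsilon n)\le CM\epsilon^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor2\epsilon M\rfloor$. We may assume $1\le m\le M/16$, since otherwise the claim is trivial. Sums run over $n\in[M,2M]$ and $k\in[m]$. Only multiples of $h$ contribute.

Let $\omega$ be the sequence of the last $a=\lfloor2M/3\rfloor$ steps. Let $\hat w_k=\hat w_k(\omega)$ be the probability that the first $k$ entries of a uniform rearrangement of $\omega$ form an arch. The point is that the function $\hat w_k$ does not depend on $n$.

We apply~\eqref{eq:first} twice, given the multiset of all steps. First we condition on the first $n-a$ entries, which turns $w_k^{(n-a)}$ into $\hat w_k$. Then we condition on the last $a$ entries, and consider the first arch. With~\eqref{eq:spread} and Jensen's inequality, this gives
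\begin{equation}\label{eq:hat}
\E_n\sum_k|\hat w_k-\bar w_k|\le C\sqrt\epsilon,\qquad
\E_n\sum_k\big|\P_n(K_1=k\mid\omega)-\hat w_k\big|\le C\sqrt\epsilon .
\end{equation}

Let $t_{n,k}=\min(4,\hat w_k/b_k(n))$, with the value $4$ if $b_k(n)=0$. Given $K_1=k$, the rest of the path is a bridge of length $n-k$. Therefore
\[
\E_n[t_{n,k}\one_{K_1=k}]=b_k(n)\,\E_{n-k}[t_{n,k}]\le\E_{n-k}[\hat w_k].
\]
We sum over $n$ and $k$. On the left we use~\eqref{eq:hat}. On the right we shift the index $n$, which costs at most $m$, because $\sum_k\hat w_k\le1$. Thus
\[
\sum_n\E_n\sum_k\hat w_kt_{n,k}\le\sum_n\E_n\sum_k\hat w_k+CM\sqrt\epsilon .
\]
By~\eqref{eq:hat} we also have $|\E_n\sum_k(\hat w_k-b_k(n))|\le C\sqrt\epsilon$. Hence
\[
\sum_n\E_n\sum_k\big(\hat w_kt_{n,k}-2\hat w_k+b_k(n)\big)\le CM\sqrt\epsilon .
\]
For $y,b\ge0$, not both zero, the cases $y\le4b$ and $y>4b$ show that
\[
y\min(4,y/b)-2y+b\ge\frac{(y-b)^2}{y+b}.
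\]
Since $\sum_k(\hat w_k+b_k(n))\le2$, the Cauchy--Schwarz inequality now gives
\[
\sum_n\E_n\sum_k|\hat w_k-b_k(n)|\le CM\epsilon^{1/4}.
\]
The first bound in~\eqref{eq:hat} completes the proof.
\end{proof}

\begin{proposition}\label{pro:conc}
There is a set $\cN\subset h\N$ of relative density one along which
\begin{gather}
\E_n[(G/g_n)^q]\to1\quad\text{for all }q\in\Z,\label{eq:c1}\\
g_n\sum_{k=1}^n\big|\bar w_k-b_k(n)\one_{k\le n/2}\big|\convp0.\label{eq:c2}
\end{gather}
\end{proposition}

\begin{proof}
Let $B_n=\sum_{i\ge0}2^{i/5}D_n(2^{-i}n)$. By Lemma~\ref{le:avg}, the set $\{n:B_n>B\}$ has upper density at most $C/B$. It suffices to prove~\eqref{eq:c1} and~\eqref{eq:c2} along sequences on which $B_n$ is bounded. Indeed, each of these countably many limits then holds in density, and a diagonal argument gives a common set $\cN$.

So assume that $B_n=O(1)$. Then $D_n(m)\le C(m/n)^{1/5}$ for $m\le n$. Let primes refer to an independent copy of the bridge. We obtain
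\begin{equation}\label{eq:copy}
\E|r_m-r_m'|\le2D_n(m)\le C(m/n)^{1/5}.
\end{equation}
Let $\mu=\mu_n$ be a median of $G$, and fix $0<\eta<1$ and $q\ge1$. We claim that, for a sufficiently large constant $x_0$,
\begin{equation}\label{eq:tail}
\P_n(|G-\mu|\ge\eta x)\le C_{\eta,q}\,x^{-q}\qquad\text{for all }x\ge\max(\mu,x_0).
\end{equation}
For $x>\log^2n$ this follows from~\eqref{eq:spread}, since $G\le n+1$ always and $G\le C\log n$ for spread lists. For $x\le\log^2n$, put $m=\lceil nx^{-5(q+1)}\rceil$. Suppose that both lists are spread, that $|G-\mu|\ge\eta x$, and that $G'$ lies weakly on the other side of $\mu$. Then~\eqref{eq:escape} implies $|r_m-r_m'|\ge c\eta/x$. Hence~\eqref{eq:tail} follows from~\eqref{eq:copy} and Markov's inequality.

Passing to subsequences, we may assume that $\mu\to\infty$ or $\mu=O(1)$.

Suppose that $\mu\to\infty$. By~\eqref{eq:tail} and $G\ge1$, all positive and negative moments of $G/\mu$ tend to $1$. By~\eqref{eq:means} we have $g_n\sim\mu$, and~\eqref{eq:c1} follows. For $m\le n/2$, the sum in~\eqref{eq:c2} is at most
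\begin{equation}\label{eq:split}
\sum_{k\le m}|\bar w_k-b_k(n)|+(r_m-r_n)+\P_n(m<K_1\le n/2).
\end{equation}
Take $m=\lfloor ng_n^{-10}\rfloor$. The first term has mean $O(g_n^{-2})$. By~\eqref{eq:escape}, the second is $O(g_n^{-2}\log g_n)$ with probability tending to one. By~\eqref{eq:escape} and~\eqref{eq:tail} we have $\E_n[r_{\lfloor m/4\rfloor}^2]=O(g_n^{-2})$. So the third term is $O(g_n^{-2}\log g_n)$, by~\eqref{eq:middle}. This proves~\eqref{eq:c2}.

Suppose that $\mu=O(1)$. By~\eqref{eq:tail}, all moments of $G$ are bounded. Take $m=\lfloor\epsilon n\rfloor$. Lemma~\ref{le:escape} gives $r_m-1/G\convp0$, so $\limsup\E|1/G-1/G'|\le C\epsilon^{1/5}$ by~\eqref{eq:copy}. As $\epsilon$ is arbitrary, $G-\mu\convp0$, and~\eqref{eq:c1} follows as before. In~\eqref{eq:split}, the first term has mean at most $C\epsilon^{1/5}$. The other two tend to zero in probability, by Lemmas~\ref{le:escape} and~\ref{le:bounded}. This proves~\eqref{eq:c2}.
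\end{proof}

\subsection{The number and the sizes of the components}\label{sec:final}

The count weights are handled by the following observation.

\begin{lemma}\label{le:weights}
Consider random positive integers $N$ and numbers $g\ge1$, both depending on $n$. Suppose that $\|N\|_q=O(g)$ for every $q\ge1$, and that
\[
\sup_{j\ge1}\big|g^2\,\P(N=j)/j-(1-1/g)^{j-1}\big|\to0 .
\]
Then the densities $v_N/\E[v_N]$ are uniformly integrable. If $g\to\infty$, then the reweighted law of $N$ satisfies the local limit theorem, the distributional limit and the convergence of moments in Theorem~\ref{te:1}, with $g$ in place of $g_n$.
\end{lemma}

\begin{proof}
We have $\P(N=j)\le Cj/g^2$. Thus $\E[(N/g)^s]$ is bounded for every $s>-2$. Since $\alpha-1>-2$, the Potter bounds show that $v_N/v_{\lfloor g\rfloor}$ is bounded in $L^{1+\epsilon}$ for some $\epsilon>0$. The same holds after multiplication by any positive power of $N/g$. Also, $\P(g/2\le N\le2g)$ stays away from zero, so $\E[v_N]\ge cv_{\lfloor g\rfloor}$. This gives uniform integrability.

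If $g\to\infty$, then $\P(N=j)\sim xe^{-x}/g$ locally uniformly in $x=j/g$. Hence $\E[v_N]\sim\Gamma(\alpha+1)v_{\lfloor g\rfloor}$, and the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:self}]
The weights $v_1,\dots,v_n$ differ by at most a polynomial factor. So~\eqref{eq:spread} and~\eqref{eq:rec} remain valid under $\P_n^v$. We condition on the multiset of steps, and apply Theorem~\ref{te:list} and Lemma~\ref{le:weights} with $g=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:1}]
We multiply~\eqref{eq:list2} by $g_n^2/G^2$ and average over the multiset of steps. By~\eqref{eq:c1}, this factor tends to $1$ in $L^1$ along $\cN$. Since $Gr_n\convp1$, it follows from~\eqref{eq:c2} that
\begin{equation}\label{eq:mass}
1-\sum_{k\le n/2}b_k(n)\sim1/g_n .
\end{equation}
Hence~\eqref{eq:c2} and~\eqref{eq:tensor} allow us to replace $\bar w_k$ by $b_k(n)\one_{k\le n/2}$. We obtain, along $\cN$,
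\begin{equation}\label{eq:full}
\sup_{j\ge1}\sum_{\bm k\in[n]^{j-1}}\Big|\frac{g_n^2}j\,\P_n(\tau(\bm K)=\bm k)-\prod_{i<j}b_{k_i}(n)\one_{k_i\le n/2}\Big|\to0 .
\end{equation}
Summing over $\bm k$ and using~\eqref{eq:mass} gives~\eqref{eq:main}. The moment bound in Theorem~\ref{te:list} and~\eqref{eq:c1} give $\|N_n\|_q=O(g_n)$. If the walk is recurrent, then $g_n\to\infty$ by~\eqref{eq:rec} and~\eqref{eq:means}. Lemma~\ref{le:weights} yields the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:2}]
For the first claim, condition on a spread multiset of steps. The limit $K_{(1)}/n\convp1$ of Theorem~\ref{te:list} survives the reweighting, uniformly in the multiset, by Lemma~\ref{le:weights}. The other multisets are exponentially unlikely under $\P_n^v$.

Let $d_n(j)$ be the total variation distance between $\tau(\bm K)$ given $N_n=j$ and $(\tilde X_1,\dots,\tilde X_{j-1})$. It does not depend on $(v_j)$. By~\eqref{eq:full} we have $\P_n(N_n=j)\,d_n(j)=o(j/g_n^2)$ along $\cN$, uniformly in $j$. Since $N_n/g_n$ is tight, $\E_n[d_n(N_n)]\to0$. By uniform integrability, the same holds under $\P_n^v$. This is the second claim.
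\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:3}]
The function $g_n(\cdot)$ has increments at most $1$, and $g_n(\lfloor n/2\rfloor)=g_n+O(1)$. Fix $0<t<1$. Let $k=k(n)\le n/2$ be maximal with $g_n(k)\le tg_n$, and put $\rho_n=\P_n(K_1>k)$.

By Lemma~\ref{le:key} with $a=0$, together with~\eqref{eq:ubar} and Lemma~\ref{le:anti} for times beyond $n/16$, we have
\[
\E_n[G_k]=g_n(k)+O(1)\sim tg_n .
\]
By~\eqref{eq:c2} and~\eqref{eq:mass}, $r_k/\rho_n\convp1$ and $g_n\rho_n\ge1-o(1)$. So Lemma~\ref{le:escape} gives $G_k/g_n-1/(g_n\rho_n)\convp0$. The variables $G_k/g_n\le G/g_n$ are uniformly integrable. Hence $g_n\rho_n\to1/t$. Using~\eqref{eq:mass} once more,
\[
g_n\,\P\big(g_n(\tilde X_1)>tg_n\big)\to\frac1t-1 .
\]
For $t>1$ this probability is eventually zero. Thus $g_n$ times the law of $g_n(\tilde X_1)/g_n$ converges vaguely to $t^{-2}\one_{t\le1}\,\mathrm dt$.

Let $\psi\ge0$ be continuous with compact support. By Theorems~\ref{te:1} and~\ref{te:2}, the Laplace functional of our point process at $\psi$ tends to
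\[
\E\exp\Big(-Z\int_0^1(1-e^{-\psi(t)})\,t^{-2}\,\mathrm dt\Big).
\]
This is the Laplace functional of the stated Cox process.
\end{proof}

\subsection{A walk with exceptional lengths}\label{sec:example}

We add rare, very long steps on a sparse sequence of scales, in the spirit of Shepp~\cite{Shepp}.

\begin{proof}[Proof of Proposition~\ref{pro:ex}]
Let $p$ be symmetric and finitely supported on $\Z^2$, with positive mass on the origin and its four neighbours. Fix $0<\epsilon<1/2$. For real $R\ge1$, let $q_R$ be the law of the lattice point nearest to a uniform point of $[-R,R]^2$. Put
\[
p'=(1-\epsilon)p+\epsilon q_R .
\]
We write the return probabilities of $p'$ as $u_k^0+u_k^1$, where $u_k^0=(1-\epsilon)^kp^{*k}(0)$ is the contribution of paths that never use $q_R$. Below, $n$ is large and constants depend on $p$ and $\epsilon$.

The two coordinates of $q_R^{*J}$ are independent, symmetric and log-concave, with standard deviation of order $R\sqrt J$. So $q_R^{*J}(y)$ has order $1/(JR^2)$, uniformly for $J\ge1$ and $|y|\le cR$. Averaging over the binomial number $J$ of steps drawn from $q_R$, we get
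\[
\frac c{kR^2}\le u_k^1\le\frac C{kR^2}\qquad(1\le k\le n,\ R\ge n^2).
\]
Thus $u_n^1>u_n^0$ for $R=n^2$, whereas $u_n^1\to0$ as $R\to\infty$. By continuity we may choose $R\ge n^2$ with $u_n^1=u_n^0$.

With probability $1/2$, the $p'$-bridge of length $n$ is then a $p$-bridge. The number of arches of a $p$-bridge tends to infinity in probability, by Corollary~\ref{co:self}. On the complementary event, the conditional mean of $N_n+1$ equals
\[
\frac1{u_n^1}\sum_{k=0}^{n-1}(2u_k^0+u_k^1)\,u_{n-k}^1\le C .
\]
Furthermore, $u_k^1/u_k^0\to0$ uniformly for $n/4\le k\le n/2$, and $\sum_{l\le n}(u_l^0+u_l^1)\le C$. Hence, for any given $i$, there are $A$ and arbitrarily large $n$ such that the walk $p'$ satisfies
\begin{equation}\label{eq:bad}
\P_n(N_n\le A)>\frac13,\qquad\P_n(N_n\ge iA)>\frac13,\qquad
\min_{n/4\le k\le n/2}\frac{g_k}{\sum_{l\le k}u_l}>i .
\end{equation}
The walk $p'$ is symmetric and finitely supported, so it is recurrent. Thus a finite partial sum of its return probabilities also exceeds $i$.

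We iterate this construction for $i=1,2,\dots$. At each stage we obtain finitely many strict inequalities, and these persist under small changes of the step law in total variation. If the successive values of $\epsilon$ decrease fast enough, the step laws converge to a symmetric law that satisfies all of them. This law is recurrent, and both claims follow from~\eqref{eq:bad}.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Paths in the cube and shuffled decks}

Let $\mathcal S\subset\Z^3$ be a finite set of steps. As in~\cite{BKS}, the projection $\Phi(x,y,z)=(x-z,y-z)$ turns returns to the space diagonal into returns to the origin. Assume that $\Phi(\mathcal S)$ generates a sublattice of finite index $\iota$ in $\Z^2$.

Take a deck of $n$ cards, of which $n_s$ show the step $s$, such that $\sum_sn_ss$ lies on the diagonal. Suppose that $n_s/n\to\pi_s>0$ for all $s\in\mathcal S$, and put $\Sigma=\sum_s\pi_s\Phi(s)\Phi(s)^{\mathsf T}$. Shuffling the deck produces a random path from the origin.

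\begin{corollary}
The number $N_n$ of returns of this path to the diagonal satisfies
\[
\frac{2\pi\sqrt{\det\Sigma}}{\iota}\cdot\frac{N_n}{\log n}\convd\mathrm{Gamma}(2,1),
\]
with a local limit theorem and convergence of all positive moments.
\end{corollary}

\begin{proof}
The projected list has sum zero and is $\delta$-spread for some fixed $\delta>0$. The function $1-\phi$ has $\iota$ zeros on the torus. At displacement $\theta$ from any of them it equals $\frac12\theta^{\mathsf T}(\Sigma+o(1))\theta+O(|\theta|^3)$, and away from them it is bounded away from zero. Hence
\[
G=\int\frac{\mathrm d\theta}{1-(1-1/n)\phi}+O(1)\sim\frac{\iota\log n}{2\pi\sqrt{\det\Sigma}} .
\]
The claim follows from Theorem~\ref{te:list}.
\end{proof}

For the three unit steps we recover the scale $\frac{\sqrt3}{2\pi}\log n$ of~\cite{BKS}. For Delannoy paths with a proportion $\pi_0$ of diagonal steps, this scale is divided by $1-\pi_0$. By conditioning, the corollary extends to any model in which all orders of the steps are equally likely and the step frequencies converge in probability to positive constants. No generating function is needed.

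\subsection{First returns and multiple points}

Jain and Pruitt~\cite{JP} determined the asymptotics of $w_n$ for centred planar walks with finite variance. Alexander and Berger~\cite{AB} obtained reverse renewal theorems under regular variation. Theorem~\ref{te:1} gives one formula that is valid for all walks under our standing assumptions. It also describes the sites visited by the bridge; compare~\cite{Hamana} for the simple walk.

Let $R_n^{(j)}$ be the number of sites visited exactly $j$ times at the times $1,\dots,n$, and let $R_n=\sum_jR_n^{(j)}$.

\begin{corollary}
Along $\cN$, and uniformly in $j\ge1$,
\[
w_n\sim\frac{4u_n^3}{(u*u)_n^2},\qquad
\E_n[R_n^{(j)}]=\frac n{g_n^2}\Big(\big(1-\tfrac1{g_n}\big)^{j-1}+o(1)\Big),\qquad
\E_n[R_n]\sim\frac n{g_n}.
\]
\end{corollary}

\begin{proof}
The first claim is the case $j=1$ of~\eqref{eq:main}. The bridge is invariant under cyclic shifts of its steps, so $j\,\E_n[R_n^{(j)}]=n\,\P_n(N_n=j)$. This gives the second claim. For the third, sum over $j\le Ag_n$ and note that larger $j$ contribute at most $n/(Ag_n)$.
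\end{proof}

\subsection{Higher dimensions}

In dimension at least three, no lengths have to be excluded from~\eqref{eq:main}. The case $j=1$ of the next result was proved by Doney and Korshunov~\cite{DoKo} for asymptotically stable walks.

\begin{corollary}
Suppose that the support of $p$ lies in no affine plane, and let $U=\sum_{k\ge0}u_k$. Then, along all lengths,
\[
\P_n(N_n=j)\to jU^{-2}(1-1/U)^{j-1}\qquad(j\ge1).
\]
\end{corollary}

\begin{proof}
Outside an exponentially unlikely event, four fixed affinely independent steps have frequencies bounded away from zero. Then $\vol\{\sigma^2\le s\}\le Cs^{3/2}$, and hence $\bar u_k\le Ck^{-3/2}$. The empirical step law tends to $p$, so $\bar u_k\convp u_k$ for each $k$. Thus $G\convp U$, and we conclude by~\eqref{eq:list1}.
\end{proof}

\subsection{A test for exceptional lengths}

For the plain bridge, the validity of the Gamma law can be read off from the return probabilities.

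\begin{corollary}
Suppose that the walk is recurrent. Along any sequence of lengths, $N_n/g_n$ converges under $\P_n$ to $\mathrm{Gamma}(2,1)$ together with its second moment if and only if
\[
4\,u_n\,(u*u*u)_n\sim3\,(u*u)_n^2 .
\]
\end{corollary}

\begin{proof}
Counting pairs of zeros gives $(u*u*u)_n/u_n=\E_n\binom{N_n+2}2$. So the condition states that $\E_n[N_n^2]\sim6g_n^2$, and it is necessary. By~\eqref{eq:means} it implies $G/g_n\convp1$. Sufficiency then follows from Corollary~\ref{co:self}.
\end{proof}

\subsection{Outlook}

Our results do not cover one-dimensional walks. There the conclusions fail already for Dyck bridges, whose number of arches has a Rayleigh limit~\cite{FS}. It would be interesting to decide which zero-sum lists of integers lead to condensation, and whether condensation always forces the law in~\eqref{eq:list1}. We also do not know the optimal size of the exceptional set. Lemma~\ref{le:avg} shows that it has density zero, and we expect it to be much thinner.

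\end{document}
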